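\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Cscr{\mathscr C}
\newcommand\Oscr{\mathscr O}
\newcommand\Lev{\mathcal L}
\newcommand\wh{\widehat}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Stein neighbourhoods of unions of\\[1mm] Stein subvarieties and totally real sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
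\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
Col\c{t}oiu asked whether the union of a closed complex submanifold and a closed totally real submanifold has a basis of Stein neighbourhoods. Preda showed that this holds for certain linear configurations and fails in general. We find the exact condition on the intersection which guarantees a positive answer. If $A$ is a closed Stein subvariety and $M$ is a closed totally real set in any complex manifold, then $A\cup M$ has such a basis provided that $A\cap M$ is $\Oscr(A)$-convex and has bounded exhaustion hulls. Conversely, every closed totally real set in a Stein manifold $A$ which violates this condition is the intersection in a counterexample. We also show that the union of a complex line in $\C^2$ and a totally real surface meeting it in a Jordan curve has a basis of Stein neighbourhoods if and only if the normal Maslov index is negative.

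\medskip
\noindent{\bf Keywords}\ \ Stein neighbourhood, totally real set, Carleman set, Maslov index

\smallskip
\noindent{\bf MSC (2020):}\ \ 32E10; 32E20; 32U05; 32V40
}
\end{quote}

\section{Introduction}\label{sec:intro}

Two classical families of closed sets in a complex manifold $X$ have bases of open Stein neighbourhoods. One consists of the totally real submanifolds (Grauert \cite{Grauert}, Harvey and Wells \cite{HW72}). The other consists of the Stein subvarieties (Siu \cite{Siu}; see also Col\c{t}oiu \cite{Coltoiu90} and Demailly \cite{Demailly}). Col\c{t}oiu \cite[Problem 5]{Coltoiu19} asked whether the two can be combined. Does $(\C\times\{0\})\cup\R^2$ have a basis of Stein neighbourhoods in $\C^2$? More generally, is this true for the union of a closed complex submanifold $A$ and a closed totally real submanifold $M$?

If $A$ is Stein, $M$ is compact and $A\cap M$ is $\Oscr(A)$-convex, a positive answer follows from a theorem of Forstneri\v c \cite[Theorem 3.2.1]{ForstnericBook}. Noncompact sets are harder, because a neighbourhood may become thin arbitrarily fast at infinity. Preda \cite{Preda} recently answered the first question affirmatively, together with its analogues for coordinate subspaces of $\C^n$. His construction starts from an explicit plurisubharmonic defining function of the union on all of $\C^n$. He also observed that the second question has a negative answer without further hypotheses, as shown by $A=\C\times\{0\}$ and the cylinder $M=\{|z|=1,\ w\in\R\}$.

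This leaves the problem of deciding which intersections $A\cap M$ ensure a positive answer. We solve it with the following two theorems. The terminology is recalled in Definitions \ref{def:tr} and \ref{def:hull}; every closed totally real submanifold of class $\Cscr^1$ is a totally real set.

\begin{theorem}\label{th:main}
Let $A$ be a closed Stein subvariety and $M$ a closed totally real set in a complex manifold $X$. If $A\cap M$ is $\Oscr(A)$-convex and has bounded exhaustion hulls in $A$, then $A\cup M$ has a basis of open Stein neighbourhoods in $X$.
\end{theorem}

The manifold $X$ need not be Stein, $A$ may be singular, and $M$ may be tangent to $A$ to any order. No convexity is required of $M$ itself. The hypothesis on the intersection cannot be weakened.

\begin{theorem}\label{th:converse}
The following are equivalent for a closed totally real set $E$ in a Stein manifold $A$.
\begin{enumerate}[\rm (a)]
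\item $E$ is $\Oscr(A)$-convex and has bounded exhaustion hulls.
\item Whenever $A$ is a closed complex submanifold of a complex manifold $X$ and $M\subset X$ is a closed totally real set with $A\cap M=E$, the set $A\cup M$ has a basis of open Stein neighbourhoods.
\item $(A\times\{0\})\cup(E\times\R)$ has a basis of open Stein neighbourhoods in $A\times\C$.
\end{enumerate}
\end{theorem}

Condition (a) comes from approximation theory. By Manne, Wold and \O vrelid \cite{MWO} and Magnusson and Wold \cite{MW}, it characterizes the totally real sets in $\C^n$ which admit Carleman approximation by entire functions. In contrast to the compact case, convexity of the intersection is not enough, even for a hyperplane and a real analytic surface in $\C^3$; see Example \ref{ex:hyperbolas}. On the other hand, the condition is often easy to check.

\begin{corollary}\label{cor:cases}
Let $A$ be a closed Stein subvariety and $M$ a closed totally real set in a complex manifold $X$. Then $A\cup M$ has a basis of open Stein neighbourhoods in each of the following cases.
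\begin{enumerate}[\rm (i)]
\item $A\cap M$ is discrete.
\item $X=\C^n$ and $M\subset\R^n$.
\item $A$ is a nonsingular curve and no component of $A\setminus M$ is relatively compact in $A$.
\end{enumerate}
\end{corollary}

Case (ii) extends Preda's theorem from coordinate subspaces to all closed complex subvarieties of $\C^n$.

When the intersection is not convex, the answer also depends on the position of $M$ in the directions normal to $A$. We determine it in the basic case. Let $(z,w)$ be the coordinates on $\C^2$, and identify $A=\C\times\{0\}$ with $\C$. If a totally real surface $M$ contains a smooth Jordan curve $\varGamma\subset A$, then $dw(T_zM)$ is a real line $\xi(z)\R\subset\C$ for each $z\in\varGamma$. The function
\begin{equation}\label{eq:q}
 q=\xi^2/|\xi|^2:\varGamma\to\{\zeta\in\C:|\zeta|=1\}
\end{equation}
is well defined. Its winding number $\mu(\varGamma)$ along the positively oriented curve is the {\em normal Maslov index}.

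\begin{theorem}\label{th:Maslov}
Let $A=\C\times\{0\}$, and let $M$ be a smooth totally real surface which is a closed subset of $\C^2$. Assume that $A\cap M=bD_1\cup\dots\cup bD_m$, where the $D_k$ are smoothly bounded Jordan domains in $A$ with pairwise disjoint closures. Then $A\cup M$ has a basis of open Stein neighbourhoods if and only if $\mu(bD_k)<0$ for all $k$.
\end{theorem}

For example, the surface $M_\mu=\{(e^{it},se^{i\mu t/2}):s,t\in\R\}$ with $\mu\in\mathbb Z$ has index $\mu$. Hence $A\cup M_\mu$ has a basis of Stein neighbourhoods exactly when $\mu<0$. Preda's counterexample is $M_0$.

The proof of Theorem \ref{th:main} follows the pattern of the proofs of Siu's theorem in \cite{Coltoiu90,Demailly}. The neighbourhoods are sublevel sets of $v+\psi$, where $v$ has logarithmic poles along $A$ and $\psi$ has a large Levi form. In our situation $\psi$ must also vanish on the noncompact set $M$, so it cannot be obtained from an exhaustion function. Instead, we glue local defining functions of $M$ to plurisubharmonic functions along $A$. The hypothesis on hulls allows us to do this with locally finite supports (Proposition \ref{prop:family}), and each piece can then be multiplied by an arbitrarily large constant.

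We do not have a criterion for every individual pair $(A,M)$ with nonconvex intersection. The first case left open is the following.

\begin{problem}
Find the analogue of Theorem \ref{th:Maslov} when $A\cap M$ consists of nested Jordan curves.
\end{problem}

\section{Preliminaries}\label{sec:prelim}

We denote by $\Lev u$ the Levi form of a $\Cscr^2$ function $u$. Inequalities between Levi forms at a point always refer to the whole tangent space of the ambient manifold. We fix a smooth convex function $\kappa:\R\to[0,\infty)$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa'>0$ on $(0,\infty)$.

\begin{definition}\label{def:tr}
A closed set $M$ in a complex manifold $X$ is {\em totally real} if it is the zero set of a nonnegative strongly plurisubharmonic function of class $\Cscr^2$ on a neighbourhood of $M$.
\end{definition}

Closed subsets of totally real $\Cscr^1$ submanifolds have this property; see \cite{HW72,HW73}. By patching the defining function with the constant $1$, we obtain a function $d\in\Cscr^2(X)$ with
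\begin{equation}\label{eq:d}
 d\ge0,\qquad M=\{d=0\},\qquad \Lev d>0\ \text{ on }M.
\end{equation}
Since $d$ vanishes on $M$ together with its differential, every $\Cscr^2$ function $\lambda$ satisfies
\begin{equation}\label{eq:product}
 \Lev(\lambda d)=\lambda\,\Lev d\quad\text{at the points of }M.
\end{equation}

\begin{definition}[cf.\ \cite{MWO}]\label{def:hull}
Let $A$ be a Stein space. The {\em hull} $\wh S$ of a closed set $S\subset A$ is the union of the $\Oscr(A)$-convex hulls of its compact subsets. A closed set $E\subset A$ is {\em $\Oscr(A)$-convex} if $\wh E=E$. It has {\em bounded exhaustion hulls} if $\wh{K\cup E}\setminus E$ is relatively compact in $A$ for every compact set $K\subset A$.
\end{definition}

A closed Stein subvariety $A$ of $X$ has an open Stein neighbourhood $W$ by Siu's theorem \cite{Siu}. By Cartan's theorems, $A$ is the common zero set of finitely many functions in $\Oscr(W)$, and every function in $\Oscr(A)$ extends to $W$. Hence the $\Oscr(A)$-hull and the $\Oscr(W)$-hull of a compact subset of $A$ coincide.

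If $H$ is a compact $\Oscr(W)$-convex set in a Stein manifold $W$ and $G\supset H$ is open, there is a smooth strongly plurisubharmonic function on $W$ which is negative on $H$ and positive on $W\setminus G$; see \cite[Theorem 5.1.6]{Hormander}. We record a standard consequence.

\begin{lemma}\label{lem:extension}
Let $H$ be a compact $\Oscr(W)$-convex set in a Stein manifold $W$, and let $s\in\Cscr^2(W)$ satisfy $\Lev s>0$ on $H$. Then there is a strongly plurisubharmonic $\Cscr^2$ function on $W$ which equals $s$ near $H$.
\end{lemma}

\begin{proof}
Choose an open set $G\Subset W$ containing $H$ on which $\Lev s>0$, and a smooth function $\eta$ with compact support which equals $1$ near $\overline G$. Let $\phi$ be smooth and strongly plurisubharmonic on $W$, negative on $H$ and positive on $W\setminus G$. Then $\eta s+C\kappa(\phi)$ has the required properties for large $C>0$.
\end{proof}

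The next lemma produces functions which are plurisubharmonic along $A$ and vanish near all of $M$. Its proof is a plurisubharmonic version of the induction used for Carleman approximation in \cite{MWO}.

\begin{lemma}\label{lem:peak}
Let $X,A,M$ satisfy the hypotheses of Theorem \ref{th:main}, and set $E=A\cap M$. Let $K\subset X$ be compact, possibly empty, and let $p\in A$ lie outside the hull of $(K\cap A)\cup E$. Then there is a function $\sigma\in\Cscr^2(X)$ such that
\begin{enumerate}[\rm (i)]
\item $\sigma\ge0$, $\sigma(p)>0$, and $\sigma=0$ on a neighbourhood of $K\cup M$;
\item $\Lev\sigma\ge0$ on $A$, and $\Lev\sigma>0$ on $A\cap\{\sigma>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a Stein neighbourhood of $A$ and $\rho$ a smooth exhaustion function on $W$. Pick $c_0$ with $(K\cap A)\cup\{p\}\subset\{\rho<c_0\}$. Since $E$ has bounded exhaustion hulls, we can choose $c_0<c_1<\cdots\to\infty$ so that the compact sets $A_j=A\cap\{\rho\le c_j\}$ satisfy
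\begin{equation}\label{eq:cj}
 \wh{A_j\cup E}\subset E\cup\{\rho<c_{j+1}\},\qquad j=0,1,\ldots.
\end{equation}
Set $E_j=E\cap A_j$. We shall construct strongly plurisubharmonic functions $u_j\in\Cscr^2(W)$ with
\begin{equation}\label{eq:uj}
 u_j<0\ \text{ on }E_{j+2},\qquad u_{j+1}=u_j\ \text{ near }A_j.
\end{equation}
The point $p$ is not in the hull of $(K\cap A)\cup E_2$, so we can choose $u_0$ negative on this set and positive at $p$.

Assume that $u_j$ has been found, and let $H$ be the hull of $A_j\cup E_{j+3}$. This is a compact $\Oscr(W)$-convex set, and $H\cap\{\rho\ge c_{j+1}\}\subset E$ by \eqref{eq:cj}. Choose smooth functions $\theta,\chi:W\to[0,1]$ such that
\[
 \theta=0\ \text{near }\{\rho\le c_{j+1}\},\qquad
 \theta=1\ \text{on }\operatorname{supp}(1-\chi),\qquad
 \chi=0\ \text{on }\{\rho\ge c_{j+2}\}.
\]
With $d$ as in \eqref{eq:d} and $C>0$, put
\[
 s=\chi u_j-(1-\chi)+C\theta d.
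\]
Each point of $H$ either lies in $E$ or has a neighbourhood on which $\theta=0$. By \eqref{eq:product}, we have $\Lev(\theta d)=\theta\Lev d\ge0$ on $H$. It follows that $\Lev s\ge\Lev u_j>0$ on $H\setminus\operatorname{supp}(1-\chi)$. The compact set $H\cap\operatorname{supp}(1-\chi)$ lies in $E\cap\{\theta=1\}$, so $\Lev s>0$ there as well if $C$ is large. Moreover, $s=u_j$ near $A_j$. Finally, $s<0$ on $E$, because $d=0$ on $E$ and $u_j<0$ on $E\cap\{\chi>0\}\subset E_{j+2}$. Applying Lemma \ref{lem:extension} to $s$ and $H$ gives $u_{j+1}$ and completes the induction.

Let $\{\lambda_j\}$ be a locally finite smooth partition of unity on $W$ with $\operatorname{supp}\lambda_j\subset\{\rho<c_j\}$, and set $u=\sum_j\lambda_ju_j$. If $a\in A$ and $j$ is the least index with $\rho(a)<c_j$, then $u=u_j$ near $a$ by \eqref{eq:uj}. Hence $\Lev u>0$ on $A$, $u<0$ on $(K\cap A)\cup E$, and $u(p)>0$.

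The set $S=A\cap\{u\ge0\}$ is closed in $X$ and disjoint from $K\cup M$. Choose a smooth function $\eta:X\to[0,1]$ which equals $1$ near $S$ and has support in $W\setminus(K\cup M)$. The function $\sigma=\eta\,\kappa(u)$, extended by zero to $X$, equals $\kappa(u)$ near $S$ and vanishes near $A\setminus S$. It therefore satisfies (i) and (ii).
\end{proof}

For the converse we need the following form of the continuity principle.

\begin{lemma}\label{lem:sliding}
Let $L$ be a compact set in a Stein manifold $A$, and let $t>0$. Every Stein open set $\Omega\subset A\times\C$ containing $A\times\{0\}$ and $L\times[0,t]$ also contains $\wh L\times[0,t]$.
\end{lemma}

\begin{proof}
The set $I=\{s\in[0,t]:\wh L\times\{s\}\subset\Omega\}$ is open in $[0,t]$ and contains $0$. Let $s\in I$ and $f\in\Oscr(\Omega)$. By the Oka--Weil theorem, $f(\cdot,s)$ is a uniform limit on $\wh L$ of functions in $\Oscr(A)$, so $\max_{\wh L}|f(\cdot,s)|=\max_L|f(\cdot,s)|$. Thus $\wh L\times I$ lies in the $\Oscr(\Omega)$-hull of $L\times[0,t]$, which is compact. It follows that $I$ is closed, so $I=[0,t]$.
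\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:converse}}\label{sec:proof}

The main step is the construction of a family of functions which does not depend on the neighbourhood of $A\cup M$ to be considered.

\begin{proposition}\label{prop:family}
Under the hypotheses of Theorem \ref{th:main}, there are an open set $V\supset A\cup M$, compact sets $B_j$ covering $X$, and functions $\phi_j\in\Cscr^2(X)$, $j=1,2,\ldots$, such that
\begin{enumerate}[\rm (a)]
\item $\phi_j\le0$ on $M$ and $\phi_j>0$ on $B_j\setminus M$;
\item the family of sets $\{\phi_j\ge0\}$ is locally finite in $X$;
\item $\Lev\phi_j>0$ on $V\cap\{\phi_j\ge0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $E=A\cap M$. Exhaust $X$ by compact sets $\varnothing=K_0\subset K_1\subset\cdots$, each contained in the interior of the next. For $p\in A\setminus M$, let $n(p)$ be the largest $n$ such that $p$ is not in the hull of $(K_n\cap A)\cup E$. This number exists, since $n=0$ qualifies by the convexity of $E$ and $p\in K_n$ for large $n$. As $E$ has bounded exhaustion hulls, each of the sets
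\[
 Z_n=\{p\in A\setminus M:n(p)<n\}
\]
is relatively compact in $X$. Let $\sigma_p$ be the function given by Lemma \ref{lem:peak} for the point $p$ and the set $K=K_{n(p)}$.

Choose smooth functions $\beta_j:X\to[0,1]$ whose supports are compact and form a locally finite family, and such that the sets $B_j=\{\beta_j=1\}$ cover $X$. With $d$ as in \eqref{eq:d} and a constant $a_j>0$, put
\[
 f_j=\beta_j(1+a_jd)-1.
\]
On $M$ we have $f_j=\beta_j-1\le0$ and $\Lev f_j=\Lev\beta_j+a_j\beta_j\Lev d$. We take $a_j$ so large that $\Lev f_j>0$ on the compact set $M\cap\{\beta_j\ge1/2\}$. Then
\[
 Q_j=\{x\in A\cup M: f_j(x)\ge-1/2\ \text{ and $\Lev f_j(x)$ is not positive definite}\}
\]
is a compact subset of $(A\setminus M)\cap\operatorname{supp}\beta_j$.

Fix a smooth convex nondecreasing function $h$ on $\R$ which is constant on $(-\infty,-1/2]$ and satisfies $h(t)=t$ for $t\ge-1/4$. Note that $h(t)<0$ for $t<0$. Let $s_j$ be a finite sum of functions $\sigma_p$ with $p\in Q_j$ such that $s_j>0$ on $Q_j$; we take $s_j=0$ if $Q_j$ is empty. Then $\Lev s_j>0$ on $Q_j$. Hence, for a large constant $b_j>0$, the function
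\[
 \phi_j=h(f_j)+b_js_j
\]
satisfies $\Lev\phi_j>0$ on $Q_j$.

Property (a) holds because $s_j\ge0$ vanishes on $M$, while $h(f_j)\le0$ on $M$ and $h(f_j)=a_jd$ on $B_j$.

To verify (b), fix $n$. For all but finitely many $j$, the support of $\beta_j$ is disjoint from $K_n\cup Z_n$. For such $j$ we have $f_j=-1$ on $K_n$. Also, $n(p)\ge n$ for every $p\in Q_j$, so $s_j=0$ on $K_n$. Thus $\phi_j<0$ on $K_n$.

We claim that
\begin{equation}\label{eq:claim}
 \Lev\phi_j>0\quad\text{on }(A\cup M)\cap\{\phi_j\ge0\}.
\end{equation}
It remains to check this at a point $x\notin Q_j$ of this set. Either $f_j(x)<-1/2$ or $\Lev f_j(x)>0$, and in both cases $h(f_j)$ has nonnegative Levi form at $x$. So does $s_j$, by Lemma \ref{lem:peak}. Since $\phi_j(x)\ge0$, we have $f_j(x)\ge0$ or $s_j(x)>0$. In the first case, $h(f_j)=f_j$ near $x$ and $\Lev f_j(x)>0$. In the second case, $x\in A$ and $\Lev s_j(x)>0$. This proves \eqref{eq:claim}.

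The points of $\{\phi_j\ge0\}$ at which $\Lev\phi_j$ is not positive definite form a closed set, which is disjoint from $A\cup M$ by \eqref{eq:claim}. By (b), the union of these sets over all $j$ is closed. Its complement $V$ satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $V$, $B_j$ and $\phi_j$ be as in Proposition \ref{prop:family}, and set $\tau_j=\kappa(\phi_j)$. These are nonnegative $\Cscr^2$ functions on $X$ with locally finite supports. They vanish on $M$ and are plurisubharmonic on $V$. On $(V\cap B_j)\setminus M$ we have $\tau_j>0$ and $\Lev\tau_j>0$.

Let $W$ be a Stein neighbourhood of $A$, and let $g:W\to\C^N$ be a holomorphic map with $A=g^{-1}(0)$. Choose a smooth function $\eta:X\to[0,1]$ which equals $1$ near $A$ and has support in $\{x\in W:|g(x)|<1\}$. Define
\[
 v=\eta\log|g|^2:X\to[-\infty,0],
\]
extended by zero outside $W$. This function is smooth on $X\setminus A$ and plurisubharmonic near $A$, and $e^v$ is smooth on $X$. Let $r\ge0$ be a smooth exhaustion function on $X$. There is a continuous Hermitian form $\omega\ge0$ on $X$ such that
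\begin{equation}\label{eq:omega}
 \Lev v\ge-\omega\ \text{ on }X\setminus A,\qquad \Lev r\ge-\omega\ \text{ on }X.
\end{equation}

Now let $U$ be an open neighbourhood of $A\cup M$. Choose an open set $V_0\supset A\cup M$ whose closure in $X$ lies in $U\cap V$. By \eqref{eq:product}, there is a smooth function $\lambda>0$ on $X$ such that $\Lev(\lambda d)>\omega$ on $M$, and hence on an open set $G$ with $M\subset G\subset V_0$. The set $F=\overline V_0\setminus G$ is closed in $X$, lies in $V\setminus M$, and contains $bV_0$. The sets $F\cap B_j$ are compact, and $v$ is finite and continuous on $bV_0$. We can therefore choose constants $C_j>0$ such that
\[
 \Lev(\lambda d)+C_j\Lev\tau_j>\omega\ \text{ on }F\cap B_j,\qquad
 C_j\tau_j\ge1-v\ \text{ on }bV_0\cap B_j.
\]
The locally finite sum
\[
 \psi=\lambda d+\sum_jC_j\tau_j
\]
is a nonnegative $\Cscr^2$ function on $X$. Since every $\tau_j$ is plurisubharmonic on $V$, we get
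\begin{equation}\label{eq:psi}
 \psi=0\ \text{ on }M,\qquad \Lev\psi>\omega\ \text{ on }\overline V_0,\qquad v+\psi\ge1\ \text{ on }bV_0.
\end{equation}

By \eqref{eq:omega} and \eqref{eq:psi}, the function $\Psi=e^{v+\psi}\in\Cscr^2(X)$ is plurisubharmonic on $V_0$, and $r+\psi$ is strongly plurisubharmonic there. Furthermore, $\Psi=0$ on $A$, $\Psi\le1$ on $M$, and $\Psi\ge e>2$ on $bV_0$. Thus the open set
\[
 \Omega=\{x\in V_0:\Psi(x)<2\}
\]
satisfies $A\cup M\subset\Omega\subset U$. The positive function
\[
 \Phi=r+\psi+\frac1{2-\Psi}
\]
is strongly plurisubharmonic on $\Omega$. For $c>0$, the set $\{\Phi\le c\}$ is contained in
\[
 \overline V_0\cap\{r\le c\}\cap\{\Psi\le2-1/c\},
\]
which is a compact subset of $\Omega$. Hence $\Phi$ is an exhaustion function, and $\Omega$ is Stein by Grauert's theorem \cite{Grauert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:converse}]
Theorem \ref{th:main} shows that (a) implies (b). If $d$ is a defining function of $E$ as in \eqref{eq:d}, then $d(x)+(\Im w)^2$ is one for $E\times\R$ in $A\times\C$. Thus (b) implies (c).

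Assume (c), and set $S=(A\times\{0\})\cup(E\times\R)$. If $p\in\wh E$, then every Stein neighbourhood of $S$ contains $(p,1)$ by Lemma \ref{lem:sliding}. By (c) this point belongs to $S$, so $p\in E$. Hence $E$ is $\Oscr(A)$-convex.

Suppose that, for some compact set $K\subset A$, there is a sequence $p_j\in\wh{K\cup E}\setminus E$ without accumulation points in $A$. The points $(p_j,1/j)$ form a closed set disjoint from $S$, so (c) gives a Stein neighbourhood $\Omega$ of $S$ which contains none of them. As $K$ is compact, there is a $t>0$ with $(K\cup E)\times[0,t]\subset\Omega$. Applying Lemma \ref{lem:sliding} to the compact subsets of $K\cup E$, we see that $(p_j,1/j)\in\Omega$ when $1/j\le t$. This contradiction proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
We verify the hypotheses of Theorem \ref{th:main} for $E=A\cap M$.

(i) The union of a compact $\Oscr(A)$-convex set and a finite set is $\Oscr(A)$-convex. Hence $\wh{K\cup E}=\wh K\cup E$ for every compact set $K\subset A$.

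(ii) Given $p=x+iy\in A\setminus E$ with $x,y\in\R^n$, consider $f(z)=\exp\bigl(-\sum_k(z_k-x_k)^2\bigr)$. Then
\[
 |f(z)|=\exp\bigl(|\Im z|^2-|\Re z-x|^2\bigr),\qquad |f(p)|=e^{|y|^2}.
\]
In particular, $|f|<|f(p)|$ on $E$, so $E$ is $\Oscr(A)$-convex. If $|p|>3R$, then $|x|>2R$ or $|y|>R$, and in either case $|f|<|f(p)|$ also holds on the ball $\{|z|\le R\}$. Thus $\wh{K\cup E}\subset E\cup\{|z|\le3R\}$ whenever $K$ lies in this ball.

(iii) Near each of its points, $E$ is contained in a $\Cscr^1$ arc in $A$. Indeed, $d|_A$ has positive Laplacian there, so $d_{xx}>0$ in a suitable local coordinate $x+iy$, and $E\subset\{d_x=0\}$. In particular, $E$ is nowhere dense in $A$.

Call a relatively compact component of $A\setminus S$ a hole of the closed set $S$. By the Runge theorem on open Riemann surfaces, the hull of a compact set is obtained by filling its holes. Consequently, for any closed set $S$, each point of $\wh S\setminus S$ lies in a hole of $S$. Since $E$ has no holes, it is $\Oscr(A)$-convex.

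Let $K\subset A$ be compact, and let $G\Subset A$ be an open neighbourhood of $K$. By the local description of $E$, each point of $bG$ has a neighbourhood which meets at most two components of $A\setminus(K\cup E)$. Hence only finitely many holes of $K\cup E$ meet $bG$. Every hole of $K\cup E$ has a boundary point in $K$, since otherwise it would be a hole of $E$. The remaining holes therefore lie in $G$. This shows that $\wh{K\cup E}\setminus E$ is relatively compact.
\end{proof}

Polynomially convex totally real manifolds without bounded exhaustion hulls are known from the work of Wold \cite{Wold}. The following simple example of this phenomenon suffices here.

\begin{example}\label{ex:hyperbolas}
Let $E\subset\C^2$ be the union of the circles
\[
 \gamma_j=\{z_1z_2=1/j,\ |z_1|=j\},\qquad j=1,2,\ldots.
\]
This is a closed real analytic curve. Polynomials in $z_1z_2$ show that the hull of a finite union of these circles is the union of their hulls. On $\wh\gamma_j$ we have $z_1z_2=1/j$, $|z_1|\le j$ and $|z_2|\le1/j^2$, so $\wh\gamma_j=\gamma_j$. Thus $E$ is polynomially convex.

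However, if $K$ is the closed unit bidisc, the annuli $\{z_1z_2=1/j,\ 1\le|z_1|\le j\}$ have their boundaries in $K\cup E$. Hence $\wh{K\cup E}\setminus E$ is unbounded. By Theorem \ref{th:converse}, the union of the hyperplane $\C^2\times\{0\}$ and the totally real surface $E\times\R$ has no basis of Stein neighbourhoods in $\C^3$, although their intersection is polynomially convex.
\end{example}

\section{Proof of Theorem \ref{th:Maslov}}\label{sec:Maslov}

Set $\varGamma=A\cap M$ and $\mu_k=\mu(bD_k)$, and let $q$ be the function \eqref{eq:q} on $\varGamma$. Choose a closed round disc $\Delta_k\subset D_k$ for each $k$, and put $\Delta=\bigcup_k\Delta_k$. To prove sufficiency, we puncture $A$ at the centres of these discs and apply Corollary \ref{cor:cases}. The function in the next lemma is then used to fill in the punctures.

\begin{lemma}\label{lem:quadratic}
If $\mu_k<0$ for all $k$, there is a continuous plurisubharmonic function $\sigma\ge0$ on an open neighbourhood $V$ of $A\cup M$ which vanishes on $A\cup M$ and satisfies $\sigma(z,w)\ge c|w|^2$ for some $c>0$, all $z\in\Delta$, and all sufficiently small $w$.
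\end{lemma}

\begin{proof}
Fix $z_0\in\Delta$ and $\xi\in\C$ with $|\xi|=1$. We first find a polynomial $h$ such that
\begin{equation}\label{eq:h}
 \Re(hq)>0\ \text{ on }\varGamma,\qquad \Re\bigl(h(z_0)\xi^2\bigr)<0.
\end{equation}
Choose points $\zeta_k\in D_k$, one of which is $z_0$. The function $(z-\zeta_k)^{-\mu_k}q(z)$ has winding number zero on $bD_k$, so it has a continuous argument $\vartheta_k$. Harmonic polynomials are dense in the continuous functions on a Jordan curve by Walsh's theorem. Hence there is a polynomial $g_k$ with $|\Im g_k+\vartheta_k|<\pi/2$ on $bD_k$. Consider the holomorphic function given near $\overline D_k$, for each $k$, by
\[
 (z-\zeta_k)^{-\mu_k}e^{g_k(z)}-\epsilon\,\bar\xi^{\,2}.
\]
For small $\epsilon>0$ it satisfies the first inequality in \eqref{eq:h}. It satisfies the second one because $-\mu_k\ge1$. Runge's theorem now gives the polynomial $h$.

By compactness, there are $c>0$ and polynomials $h_1,\ldots,h_l$ with $\Re(h_iq)>0$ on $\varGamma$ such that $\min_i\Re(h_i(z)\xi^2)\le-c$ whenever $z\in\Delta$ and $|\xi|=1$. The function
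\[
 \sigma_0(z,w)=\max\bigl\{0,\,-\Re(h_1(z)w^2),\ldots,-\Re(h_l(z)w^2)\bigr\}
\]
is continuous and plurisubharmonic on $\C^2$. It vanishes on $A$, and $\sigma_0\ge c|w|^2$ on $\Delta\times\C$.

Near a point of $\varGamma$, choose coordinates $(t,s)$ on $M$ with $\varGamma=\{s=0\}$. Then $w|_M=s\,\alpha(t,s)$, where $\alpha$ is continuous and $\alpha(t,0)$ spans the real line $dw(TM)$. Thus $w^2/|w|^2\to q(z')$ as $(z,w)\in M\setminus A$ tends to a point $z'\in\varGamma$. It follows that $A$ has an open neighbourhood $N$ such that $\Re(h_i(z)w^2)>0$ on $(M\setminus A)\cap N$ for all $i$. In particular, this set is disjoint from $\operatorname{supp}\sigma_0$.

Choose an open set $N_0\supset A$ with $\overline N_0\subset N$. Then
\[
 V=\C^2\setminus(bN_0\cap\operatorname{supp}\sigma_0)
\]
is an open neighbourhood of $A\cup M$. The function $\sigma$ which equals $\sigma_0$ on $N_0$ and $0$ on $V\setminus N_0$ has the stated properties.
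\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Maslov}]
Assume first that all $\mu_k$ are negative. Let $\sigma$, $V$ and $c$ be as in Lemma \ref{lem:quadratic}, and let $U\subset V$ be an open neighbourhood of $A\cup M$. Denote by $P\subset A$ the set of centres of the discs $\Delta_k$. The open Riemann surface $A'=A\setminus P$ is closed in $\C^2\setminus P$, and no component of $A'\setminus M$ is relatively compact in $A'$. Corollary \ref{cor:cases} (iii) gives a Stein open set $\Omega_0$ with $A'\cup M\subset\Omega_0\subset U$.

Choose $\delta>0$ so small that the compact set $B=\Delta\times\{|w|\le\delta\}$ satisfies
\[
 B\subset U,\qquad \sigma\ge c|w|^2\ \text{ on }B,\qquad b\Delta\times\{|w|\le\delta\}\subset\Omega_0.
\]
Put $a=c\delta^2/2$ and
\[
 \Omega=\{x\in\Omega_0\cup B:\sigma(x)<a\}.
\]
Then $A\cup M\subset\Omega\subset U$. We examine $\Omega$ near an arbitrary point $x=(z,w)\in\C^2$.
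\begin{itemize}
\item If $x\notin B$, then $\Omega$ agrees near $x$ with the Stein open set $\Omega_0\cap\{\sigma<a\}$.
\item If $x\in B$ and $|w|=\delta$, then $\sigma(x)>a$, so $\Omega$ misses a neighbourhood of $x$.
\item If $x\in B$ and $|w|<\delta$, then $x$ is an interior point of $\Omega_0\cup B$, so $\Omega$ agrees near $x$ with $\{\sigma<a\}$.
\end{itemize}
Thus $\Omega$ is open and locally pseudoconvex. By Oka's solution of the Levi problem, it is Stein.

Assume now that $\mu_k\ge0$ for some $k$, and write $D=D_k$. We deform the inclusion $f_0:\overline D\to\C^2$ through analytic discs attached to $M$, by the perturbation method of Forstneri\v c \cite{Forstneric87} and Globevnik \cite{Globevnik}. Consider $\bar\partial$ on the Banach manifold of maps $(\overline D,bD)\to(\C^2,M)$ of Sobolev class $W^{1,p}$, $p>2$. Its linearization at $f_0$ is the operator $\bar\partial$ on maps $\overline D\to\C^2$ with boundary values in $TM|_{bD}$. The exact sequence
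\[
 0\longrightarrow T(bD)\longrightarrow TM|_{bD}\stackrel{dw}{\longrightarrow}dw(TM|_{bD})\longrightarrow0
\]
exhibits this operator as an extension of two scalar Riemann--Hilbert operators, with Maslov indices $2$ and $\mu_k$. A scalar operator of Maslov index $\nu\ge-1$ on a disc is surjective, and its kernel has real dimension $\nu+1$; see \cite[Appendix C]{MS}. Hence our linearization is surjective, and $dw$ maps its kernel onto a space of dimension $\mu_k+1\ge1$.

The implicit function theorem now gives a $\Cscr^1$ family of analytic discs $f_t:\overline D\to\C^2$, $0\le t\le t_0$, with $f_t(bD)\subset M$, and a point $z_0\in D$ at which the $t$-derivative of $w(f_t(z_0))$ is nonzero for $t=0$. Since $f_0(z_0)\notin M$, after decreasing $t_0>0$ we have $f_{t_0}(z_0)\notin A\cup M$.

Let $\Omega$ be any Stein neighbourhood of $A\cup M$. The set of $t\in[0,t_0]$ with $f_t(\overline D)\subset\Omega$ is open and contains $0$. It is also closed, since by the maximum principle all these discs lie in the $\Oscr(\Omega)$-hull of the compact set $\bigcup_t f_t(bD)\subset M$. Therefore $f_{t_0}(z_0)\in\Omega$. This shows that the neighbourhood $\C^2\setminus\{f_{t_0}(z_0)\}$ of $A\cup M$ contains no Stein neighbourhood of $A\cup M$.
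\end{proof}

\end{document}
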